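\documentclass{article}

\usepackage{amsmath,amssymb,amsthm,hyperref}
\usepackage{geometry}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{definition}[lemma]{Definition}
\newtheorem{observation}[lemma]{Observation}
\newtheorem{conjecture}{Conjecture}
\newtheorem{theorem}{Theorem}
\newcommand\ex{{\mathrm{ex}}}
\newcommand\Ex{{\mathrm{Ex}}}
\newcommand\E{{\mathbb E}}
\newcommand\eps{\varepsilon}

\title{A sharp bound on the extremal functions of ordered hypergraph forests}
\author{Claude}
\date{Autonomous unpublished manuscript}
\begin{document}
\maketitle

\begin{abstract}
F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete proposed an extension of the Pach--Tardos conjecture on ordered forests to $r$-uniform hypergraphs. We prove that every ordered $r$-uniform forest of interval chromatic number $r$, and in particular every such tight tree, has extremal function at most $n^{r-1}2^{O(\sqrt{\log n})}$. This confirms their prediction of $n^{r-1+o(1)}$, which was open for every $r\ge3$. The error factor is best possible for every $r$, so the polylogarithmic form of their conjecture fails. As an application we prove the bound $n^{2-1/s}2^{O(\sqrt{\log n})}$ for a class of 0-1 matrices with cycles that includes $s$-fold blow-ups of all acyclic matrices. The proof builds on the random grids that Kucheriya and Tardos used for edge-ordered graphs.
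\end{abstract}

\section{Introduction}

A problem of Tur\'an type fixes a small configuration and asks for the largest number of edges in a structure that is free of it. In this paper the structures are uniform hypergraphs with linearly ordered vertices. We begin with the notation. Throughout, $r\ge2$ and $[n]=\{1,\dots,n\}$.

\begin{definition}
An \emph{ordered $r$-graph} is a finite $r$-uniform hypergraph with a linear order on its vertices. We say that $G$ \emph{contains} $F$ if some order-preserving injection from $V(F)$ to $V(G)$ takes edges to edges. Otherwise $G$ \emph{avoids} $F$. If $F$ has an edge, its \emph{extremal function} $\ex_<(n,F)$ is the largest number of edges in an ordered $r$-graph on $n$ vertices that avoids $F$. The \emph{shadow} $\partial G$ is the family of $(r-1)$-element subsets of edges of $G$.

We call $F$ \emph{interval $r$-partite}, or of \emph{interval chromatic number $r$}, if its vertex set can be cut into $r$ intervals, the \emph{parts}, so that every edge has one vertex in each part.
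\end{definition}

The last property decides whether the extremal function has the largest possible order.

\begin{observation}\label{obs}
If $F$ is not interval $r$-partite, then $\ex_<(n,F)=\Theta(n^r)$. If it is, then $\ex_<(n,F)=O(n^{r-c})$ for some $c=c(F)>0$.
\end{observation}

For the first claim, take the complete interval $r$-partite $r$-graph with nearly equal parts. The second follows from the theorem of Erd\H os \cite{Erdos} on complete $r$-partite $r$-graphs, because every ordering of a large enough one contains $F$. The constant $c$ obtained in this way tends to zero as $F$ grows. One expects much more when $F$ has no cycles, in the following sense.

\begin{definition}\label{forest}
An $r$-graph is a \emph{forest} if its edges can be listed as $e_1,\dots,e_m$ so that for every $i>1$ there is an index $p(i)<i$ with
$$e_i\cap(e_1\cup\dots\cup e_{i-1})\subseteq e_{p(i)}.$$
It is a \emph{tight tree} if the list can be chosen so that all these intersections have $r-1$ elements.
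\end{definition}

For $r=2$ these are the usual forests and trees, apart from isolated vertices. Without the vertex order, a greedy embedding shows that forbidding a forest limits the number of edges to $O(n^{r-1})$. F\"uredi, Jiang, Kostochka, Mubayi and Verstra\"ete asked whether the order costs much more. The polylogarithmic form below is Conjecture~B in \cite{FJKMV1}. The weak form is proposed for tight trees in \cite{FJKMV2}.

\begin{conjecture}\label{con}
If $F$ is an interval $r$-partite $r$-uniform forest, then $\ex_<(n,F)\le n^{r-1}\log^{O(1)}n$, or at least (in the weak form) $\ex_<(n,F)\le n^{r-1+o(1)}$.
\end{conjecture}

Our main result settles both forms for every $r$. Constants hidden in asymptotic notation depend only on the forbidden configuration.

\begin{theorem}\label{main}
Let $F$ be an interval $r$-partite $r$-uniform forest. Every ordered $r$-graph $G$ on $n$ vertices that avoids $F$ has at most $|\partial G|\cdot2^{O(\sqrt{\log n})}$ edges. In particular,
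$$\ex_<(n,F)\le n^{r-1}2^{O(\sqrt{\log n})}.$$
For every $r\ge2$ there is an interval $r$-partite tight tree $F$ with $\ex_<(n,F)\ge n^{r-1}2^{\Omega(\sqrt{\log n})}$.
\end{theorem}

A partial Steiner system avoids every tight tree with at least two edges. Hence the extremal function of such an ordered tree is either $\Theta(n^r)$ or $n^{r-1+o(1)}$, with nothing in between. The substance of Theorem~\ref{main} is the upper bound. The lower bound is an easy consequence of a construction of Pettie and Tardos \cite{PeT}.

The hypergraph theorem also says something new about graphs, which we phrase in terms of 0-1 matrices. For a 0-1 matrix $P$, let $\Ex(n,P)$ be the largest number of ones in an $n\times n$ 0-1 matrix no submatrix of which has a one wherever $P$ does. The \emph{graph of $P$} has the rows and columns as vertices and the ones as edges. If it is a forest, then $P$ is \emph{acyclic}.

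\begin{definition}
A 0-1 matrix is \emph{$s$-treelike} if its rows can be cut into $s$ intervals and its columns into $s$ intervals (some possibly empty), so that its graph has a tree-decomposition in which every bag has at most one vertex in each of these $2s$ intervals.
\end{definition}

\begin{theorem}\label{matrix}
If $P$ is $s$-treelike, then $\Ex(n,P)\le n^{2-1/s}2^{O(\sqrt{\log n})}$.
\end{theorem}

The $1$-treelike matrices are the acyclic ones. An $s\times s$ block matrix all of whose blocks equal the same acyclic matrix is $s$-treelike: replace each vertex in a tree-decomposition by its $s$ copies. Theorem~\ref{matrix} thus gives an ordered counterpart of the bound of Grzesik, Janzer and Nagy \cite{GJN} on blow-ups of trees. The exponent $2-1/s$ cannot be lowered. Indeed, an all-ones matrix with $s$ rows is $s$-treelike, and with more than $(s-1)!$ columns its extremal function is $\Omega(n^{2-1/s})$ by \cite{ARS}. Janzer, Janzer, Magnan and Methuku \cite{JJMM}, confirming a conjecture of Methuku and Tomon \cite{MT}, obtained the same exponent for matrices with at most $s$ ones in every row. That result does not cover $s$-treelike matrices, which may have arbitrarily many ones in rows and columns alike.

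The case $r=2$ of Conjecture~\ref{con} is due to Pach and Tardos \cite{PT}. Kor\'andi, Tardos, Tomon and Weidert \cite{KTTW} proved its weak form for a large class of forests, and Pettie and Tardos \cite{PeT} refuted its polylogarithmic form. Gishboliner and Li \cite{GL} recently settled this case. The first version of their paper gives $n^{1+O(1/\log\log n)}$, and a revised version reaches $n2^{O(\sqrt{\log n})}$. We therefore claim no novelty for the cases $r=2$ and $s=1$ of our bounds. For $r\ge3$, Conjecture~\ref{con} was verified in \cite{FJKMV1} for the so-called crossing paths. We know of no earlier bound for all forests beyond Observation~\ref{obs}.

Our proof starts from the argument by which Kucheriya and Tardos \cite{KT} bounded the extremal functions of edge-ordered forests. They cut the edge labels into classes by a \emph{grid} of thresholds, and embed the forest if many vertices see all the classes. A random grid has a fair chance of achieving this at a vertex, unless the labels at that vertex cluster in a few short intervals. In that case they zoom in, which can happen only a limited number of times.

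We need $r$ grids, one for each part, and conditioning on the grid in one part can ruin the balance in the others. To avoid this we choose all the grids simultaneously, each at a random one of $M$ depths of zoom. The trade-off of \cite{KT} then shows that a grid carries only about $(\log n)/M$ bits of relevant information. The effect of this information on another part is spread over the $M$ depths available there, so it is about $(\log n)/M^2$ at a typical depth. This is small once $M$ is a large multiple of $\sqrt{\log n}$. Measuring balance by entropy, and finding a balanced depth by the chain rule along nested partitions, are ideas that also appear in the first version of \cite{GL}.

Section~\ref{sec2} contains the grid argument, in the form of Theorem~\ref{step}. In Section~\ref{sec3} we deduce Theorems~\ref{main} and~\ref{matrix}. Section~\ref{sec4} collects some remarks and open problems.

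\section{The random grid step}\label{sec2}

We write the edges of an ordered $r$-graph on $[n]$ as increasing sequences $x=(x_1,\dots,x_r)$ and call the indices $a\in[r]$ \emph{directions}. For any sequence $x$ indexed by directions, $x_S$ is its restriction to $S\subseteq[r]$, and $x^{-a}$ is its restriction to $[r]\setminus\{a\}$. If $x$ is an edge, we call $\varphi=x^{-a}$ a \emph{face} in direction $a$. The \emph{neighbors} of this face are the numbers $y_a$, where $y$ runs over the edges with $y^{-a}=\varphi$. Their number is the \emph{degree} of the face. Note that a neighbor has to fit in position $a$. Each member of the shadow gives rise to at most $r$ faces.

\begin{theorem}\label{step}
Let $F$ be an interval $r$-partite $r$-uniform forest with $m\ge1$ edges, no isolated vertices and at most $k$ vertices in each part. Put
$$K=2k+1,\qquad M=\left\lceil8m^2r^3K^{2r+1}\sqrt{\ln n}\,\right\rceil.$$
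If an ordered $r$-graph $G$ on $[n]$ has at least one edge and all its faces have degree at least $K^M$, then $G$ contains $F$.
\end{theorem}

We fix $F$ and $G$ as in the theorem for the whole section. The first lemma says which grids are good enough for an embedding, and the other three produce such grids.

A \emph{grid} is an array $t=(t_{a,j})$ of elements of $[n]$, where $a\in[r]$ and $0\le j\le k$, such that $t_{a,0}<t_{a,1}<\dots<t_{a,k}$ for every $a$. Its entries are called \emph{thresholds}. A \emph{label} is a vector $c\in[K]^r$. A triple $(x,t,c)$ consisting of an edge of $G$, a grid and a label is \emph{proper} if
\begin{description}
\item[(i)] $t_{a,j-1}<x_a\le t_{a,j}$ whenever $c_a=2j$, and
\item[(ii)] $t_{a,k}<x_{a+1}$ for every $a<r$.
\end{description}
So an even entry of the label names the class of the grid in which a vertex lies, while an odd entry promises nothing.

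A \emph{weighting} is a probability distribution $w$ on proper triples. For a label $c$ and $S\subseteq[r]$ we put
$$w_c^S(y,t)=\sum_{x:\ x_S=y}w(x,t,c).$$
The weighting is \emph{$\eps$-balanced} if
$$\left\|w_c^{[r]\setminus\{a\}}-w_{c'}^{[r]\setminus\{a\}}\right\|_1\le\eps$$
whenever the labels $c$ and $c'$ differ only in direction $a$. Informally, a typical face extends into all the classes with about the same weight.

\begin{lemma}\label{embed}
If there is an $\eps$-balanced weighting with $\eps<1/(mrK^r)$, then $G$ contains $F$.
\end{lemma}

\begin{proof}
Suppose that the labels $c$ and $c'$ agree on $S$. We can pass from one to the other in at most $r$ steps, each changing one entry outside $S$. Summing over a coordinate does not increase $\ell_1$-distances, so
\begin{equation}\label{close}
\|w_c^S-w_{c'}^S\|_1\le r\eps.
\end{equation}
The case $S=\emptyset$ shows that the total weights of any two labels differ by at most $r\eps$. Some label has total weight at least $K^{-r}$, and hence every label has total weight at least $K^{-r}-r\eps$.

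List the edges of $F$ as in Definition~\ref{forest}. Give $e_i$ the label $c^i$, where $c^i_a=2j$ if the vertex of $e_i$ in the $a$-th part is the $j$-th smallest vertex of that part. For $i>1$ let $S_i$ be the set of directions in which $e_i$ and $e_{p(i)}$ have the same vertex. The labels $c^i$ and $c^{p(i)}$ agree on $S_i$.

We define \emph{good} pairs by downward induction on $i$. The pair $(x,t)$ is good for $i$ if $w(x,t,c^i)>0$ and, for every $l$ with $p(l)=i$, there is a pair $(x',t)$ that is good for $l$ and satisfies $x'_{S_l}=x_{S_l}$. Let $\lambda_i$ be the sum of $w(x,t,c^i)$ over the pairs that are not good for $i$.

For $l>1$ let $Z_l$ be the set of those $(y,t)$ that are not of the form $(x'_{S_l},t)$ with $(x',t)$ good for $l$. The sum of $w_{c^l}^{S_l}$ over $Z_l$ is at most $\lambda_l$. By \eqref{close}, the sum of $w_{c^{p(l)}}^{S_l}$ over $Z_l$ is at most $\lambda_l+r\eps$. If $w(x,t,c^i)>0$ but $(x,t)$ is not good for $i$, then $(x_{S_l},t)\in Z_l$ for some $l$ with $p(l)=i$. Therefore
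$$\lambda_i\le\sum_{l:\ p(l)=i}(\lambda_l+r\eps).$$
Iterating gives $\lambda_1\le(m-1)r\eps<K^{-r}-r\eps$, so some pair $(x^1,t)$ is good for $1$.

Keeping this grid $t$, choose edges $x^2,\dots,x^m$ in turn so that $(x^i,t)$ is good for $i$ and $x^i$ agrees with $x^{p(i)}$ on $S_i$. Map the vertex of $e_i$ in the $a$-th part to $x^i_a$. This is well defined, since a vertex of $e_i$ that occurs in an earlier edge also occurs in $e_{p(i)}$. The map takes edges to edges. By (i), the $j$-th vertex of the $a$-th part goes into $(t_{a,j-1},t_{a,j}]$. By (ii), all vertices of the next part go above $t_{a,k}$. So the map is strictly increasing, and $G$ contains $F$.
\end{proof}

To construct a weighting, we first subdivide the neighbors of each face. Consider words of length at most $M$ over the alphabet $[K]$, and write $(v,i)$ for the word $v$ followed by the letter $i$. Let $J(\emptyset)=[0,1)$, and let $J(v,1),\dots,J(v,K)$ be the $K$ equal half-open subintervals of $J(v)$, from left to right.

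Let $\varphi$ be a face with neighbors $z_1<\dots<z_d$. Set $z_{d+1}=z_d+1$ and
$$q_\varphi(\rho)=z_{\lfloor\rho d\rfloor+1}\qquad(0\le\rho\le1).$$
This function is nondecreasing. If $J(v)=[\alpha,\beta)$, we define the \emph{span} of $v$ and its length by
$$A_\varphi(v)=\{q_\varphi(\alpha),q_\varphi(\alpha)+1,\dots,q_\varphi(\beta)-1\},\qquad\ell_\varphi(v)=q_\varphi(\beta)-q_\varphi(\alpha).$$
As $\beta-\alpha\ge K^{-M}\ge1/d$, no span is empty. This is our only use of the degree condition. Every span lies in $[z_1,z_d]$, so $1\le\ell_\varphi(v)\le n$. The spans of $(v,1),\dots,(v,K)$ partition the span of $v$, in this order.

Now choose an edge $X$ of $G$ uniformly at random. Given $X$, carry out the following steps independently for each direction $a$. Here $\varphi=X^{-a}$ has neighbors $z_1<\dots<z_d$, and $X_a=z_i$.
\begin{enumerate}
\item Choose $\rho_a$ uniformly from $[(i-1)/d,i/d)$, so that $X_a=q_\varphi(\rho_a)$. Let $W_a$ be the word of length $M$ with $\rho_a\in J(W_a)$.
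\item Independently choose a \emph{depth} $U_a$ uniformly from $[M]$. Let $V_a$ consist of the first $U_a-1$ letters of $W_a$, and let $C_a$ be the next letter.
\item For $j=0,\dots,k$ choose $T_{a,j}$ uniformly from $A_\varphi(V_a,2j+1)$, independently.
\end{enumerate}
We write $T_a=(T_{a,0},\dots,T_{a,k})$, $T=(T_1,\dots,T_r)$, $C=(C_1,\dots,C_r)$ and $Y_a=(T_a,C_a)$. Two properties of the experiment will be used repeatedly. First, $Y_1,\dots,Y_r$ are conditionally independent given $X$. Second, given $X^{-a}$ the vertex $X_a$ is a uniform neighbor, so $\rho_a$ is uniform on $[0,1)$. Thus $W_a$ is uniform on $[K]^M$ and independent of $X^{-a}$. In particular, $C_a$ is uniform on $[K]$ and independent of $(X^{-a},V_a)$.

\begin{lemma}\label{proper}
The triple $(X,T,C)$ is always proper.
\end{lemma}

\begin{proof}
The thresholds in one direction come from disjoint spans in increasing order, so $T$ is a grid. Let $\varphi=X^{-a}$. If $C_a=2j$ and $J(V_a,2j)=[\alpha,\beta)$, then $\rho_a\in[\alpha,\beta)$ and
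$$T_{a,j-1}<q_\varphi(\alpha)\le X_a\le q_\varphi(\beta)\le T_{a,j}.$$
This is (i). For (ii), note that $T_{a,k}$ is at most the largest neighbor of $\varphi$, and every neighbor of $\varphi$ is smaller than $X_{a+1}$.
\end{proof}

It remains to show that the distribution of $(X,T,C)$ is balanced. We write $H$ for entropy and $I$ for mutual information, both with natural logarithms. Besides subadditivity, the chain rule and the fact that conditioning does not increase entropy, we use two standard inequalities, see \cite{CT}. \emph{Gibbs' inequality} states that $H(Y\mid Z)\le\E\ln(1/Q_Z(Y))$ whenever each $Q_z$ is a positive function with sum at most $1$. \emph{Pinsker's inequality} implies that if $D$ takes values in $[K]$ and $H(D\mid Z)\ge\ln K-\eta$, then
\begin{equation}\label{pinsker}
\sum_{z}\sum_{i\in[K]}\left|\Pr(Z=z,\,D=i)-\frac{\Pr(Z=z)}K\right|\le\sqrt{2\eta}.
\end{equation}

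The next lemma is our version of the trade-off in \cite{KT}. A threshold is hard to guess only if it is drawn from a span much shorter than that of $V_a$, and spans cannot shrink very fast at many depths.

\begin{lemma}\label{cheap}
For every direction $a$ we have $H(Y_a\mid X_a)-H(Y_a\mid X)\le4K\sqrt{\ln n}$.
\end{lemma}

\begin{proof}
We abbreviate $\ell_{X^{-a}}$ to $\ell$. Let $h=2(1+\ln n)$, and for $y,z\in[n]$ let
$$Q_z(y)=\frac1{h(|y-z|+1)}.$$
For each $z$ these numbers sum to at most $1$. If $J(V_a)=[\alpha,\beta)$, then $X_a$ and $T_{a,j}$ both lie between $q_{X^{-a}}(\alpha)$ and $q_{X^{-a}}(\beta)$. Hence $|T_{a,j}-X_a|+1\le2\ell(V_a)$. Subadditivity and Gibbs' inequality give
$$H(Y_a\mid X_a)\le\ln K+(k+1)\,\E\ln\bigl(2h\,\ell(V_a)\bigr).$$
Given $X$ and $V_a$, the thresholds are independent and uniform on their spans, so
$$H(Y_a\mid X)\ge H(T_a\mid X,V_a)=\sum_{j=0}^k\E\ln\ell(V_a,2j+1).$$
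We subtract, and use $\ln K\le k\ln4\le k\ln(2h)$ and $\ell(V_a,i)\le\ell(V_a)$ to get
$$H(Y_a\mid X_a)-H(Y_a\mid X)\le K\ln(2h)+\sum_{i=1}^K\E\ln\frac{\ell(V_a)}{\ell(V_a,i)}=K\ln(2h)+K\,\E\ln\frac{\ell(V_a)}{\ell(V_a,C_a)}.$$
The equality holds because $C_a$ is uniform and independent of $(X^{-a},V_a)$.

Fix $X^{-a}$ and $W_a$, and average over the depth $U_a$. The sum telescopes, so
$$\E\ln\frac{\ell(V_a)}{\ell(V_a,C_a)}=\frac1M\,\E\ln\frac{\ell(\emptyset)}{\ell(W_a)}\le\frac{\ln n}M\le\sqrt{\ln n}.$$
Finally, $\ln(2h)=\ln4+\ln(1+\ln n)\le3\sqrt{\ln n}$ for $n\ge2$.
\end{proof}

We can now show that the other directions have little influence on the label in direction $a$. The point is that they do not know the depth $U_a$.

\begin{lemma}\label{uniform}
Let $\eta=4(r-1)K\sqrt{\ln n}/M$. For every direction $a$ we have
$$H(C_a\mid X^{-a},T,C^{-a})\ge\ln K-\eta.$$
\end{lemma}

\begin{proof}
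Write $Y^{-a}=(Y_b)_{b\ne a}$. Given $X$, the variables $Y_b$ with $b\ne a$ are independent of each other and of $W_a$. Also, $X^{-a}$ determines $X_b$ for every $b\ne a$. Therefore
\begin{align*}
I(W_a;Y^{-a}\mid X^{-a})&=H(Y^{-a}\mid X^{-a})-H(Y^{-a}\mid X^{-a},W_a)\\
&\le H(Y^{-a}\mid X^{-a})-H(Y^{-a}\mid X,W_a)\\
&\le\sum_{b\ne a}\bigl(H(Y_b\mid X_b)-H(Y_b\mid X)\bigr)\ \le\ M\eta,
\end{align*}
where the last step is Lemma~\ref{cheap}. Since $H(W_a\mid X^{-a})=M\ln K$, it follows that
$$H(W_a\mid X^{-a},Y^{-a})\ge M(\ln K-\eta).$$
Expand the left side letter by letter with the chain rule. The depth $U_a$ is uniform, independent of $(X,W_a,Y^{-a})$, and determined by the word $V_a$. So the average of the $M$ terms is exactly $H(C_a\mid V_a,X^{-a},Y^{-a})$, and this is at least $\ln K-\eta$.

The thresholds $T_a$ are generated from $(X^{-a},V_a)$ with fresh randomness. Conditioning on them as well leaves the last entropy unchanged. Dropping $V_a$ from the condition afterwards cannot decrease it. What remains in the condition is $(X^{-a},T_a,Y^{-a})$, which is the same data as $(X^{-a},T,C^{-a})$.
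\end{proof}

\begin{proof}[Proof of Theorem~\ref{step}]
Let $w$ be the distribution of $(X,T,C)$. It is a weighting by Lemma~\ref{proper}. Let $c$ and $c'$ be distinct labels that differ only in direction $a$. By Lemma~\ref{uniform}, inequality \eqref{pinsker} holds with $D=C_a$ and $Z=(X^{-a},T,C^{-a})$. Keep only the terms in which $C^{-a}=c^{-a}$ and $i\in\{c_a,c'_a\}$. The triangle inequality then gives
$$\left\|w_c^{[r]\setminus\{a\}}-w_{c'}^{[r]\setminus\{a\}}\right\|_1\le\sqrt{2\eta}.$$
So $w$ is $\sqrt{2\eta}$-balanced. Our choice of $M$ ensures $2\eta<1/(mrK^r)^2$, and Lemma~\ref{embed} finds a copy of $F$.
\end{proof}

\section{Proofs of Theorems~\ref{main} and~\ref{matrix}}\label{sec3}

\begin{proof}[Proof of Theorem~\ref{main}]
We may assume that $F$ has no isolated vertices. Indeed, each isolated vertex can be completed to an edge by $r-1$ new vertices in the other parts. The result is an interval $r$-partite forest that contains $F$. Let $K$ and $M$ be as in Theorem~\ref{step}, and let $G$ avoid $F$.

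As long as the current hypergraph has a face of degree less than $K^M$, delete all the edges that give rise to this face. By Theorem~\ref{step} the process stops only when no edge is left. Each of the at most $r|\partial G|$ faces is treated at most once, so
$$|E(G)|\le rK^M|\partial G|=|\partial G|\cdot2^{O(\sqrt{\log n})}.$$
As $|\partial G|\le n^{r-1}$, this proves both upper bounds.

For the lower bound we use the theorem of Pettie and Tardos \cite{PeT} that some acyclic matrix $P$ satisfies $\Ex(n,P)\ge n2^{\Omega(\sqrt{\log n})}$. Adding ones to $P$ preserves this bound, so we may assume that its graph is a tree. Order the vertices of this tree with the rows first and the columns next, each in their given order. Place $r-2$ new vertices at the end and add all of them to every edge. This gives an interval $r$-partite tight tree $F$.

Take intervals $B_1<\dots<B_r$ in $[n]$ of size $N=\lfloor n/r\rfloor$, and a matrix with rows $B_1$ and columns $B_2$ that attains $\Ex(N,P)$. Let $G$ consist of those $x\in B_1\times\dots\times B_r$ for which the matrix has a one at $(x_1,x_2)$. An embedding of $F$ in $G$ would send its $a$-th part into $B_a$, and would thus give a copy of $P$ in the matrix. So $G$ avoids $F$, and it has $N^{r-2}\Ex(N,P)\ge n^{r-1}2^{\Omega(\sqrt{\log n})}$ edges.
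\end{proof}

For the second theorem we pass to the hypergraph formed by the copies of $K_{s,s}$, in the spirit of \cite{GJN}. Here it matters that Theorem~\ref{main} is stated in terms of the shadow.

\begin{proof}[Proof of Theorem~\ref{matrix}]
Order the vertices of the graph of $P$ with the rows before the columns, and take a tree-decomposition showing that $P$ is $s$-treelike. Whenever a bag misses one of the $2s$ intervals, insert a new vertex in that interval and add it to this bag only. Root the decomposition, list the bags with parents before children, and omit repetitions. Each bag meets the union of the earlier ones inside a single earlier bag. So the bags form an interval $2s$-partite $2s$-uniform forest $F$.

Consider an $n\times n$ matrix that avoids $P$ and has $Ln^{2-1/s}$ ones. Let $G$ be the ordered $2s$-graph on its rows followed by its columns whose edges are the $s\times s$ all-ones submatrices. Every row, every column and every one of $P$ is covered by an edge of $F$. Hence a copy of $F$ in $G$ would yield a copy of $P$, and so $G$ avoids $F$.

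Put $\lambda=(L/s)^s/s$. It suffices to show $\lambda\le2^{O(\sqrt{\log n})}$, so we assume $\lambda\ge1$, and in particular $L\ge s$. For a set $B$ of $s$ columns, let $d(B)$ be the number of rows that have ones in all of them. There are at most $n^s$ sets $B$. Two applications of convexity, with $\binom ys\ge(y/s)^s$ for $y\ge s$, give
$$\sum_Bd(B)\ge n\left(\frac{Ln^{1-1/s}}s\right)^s=s\lambda n^s\qquad\text{and}\qquad|E(G)|=\sum_B\binom{d(B)}s\ge\lambda^sn^s.$$

A member of $\partial G$ consists either of $s$ columns and $s-1$ rows, or of $s$ rows and $s-1$ columns. A set $B$ occurs in a member of the first kind only if $d(B)\ge s$, and then in at most $\binom{d(B)}{s-1}$ of them. This number is at most $\lambda^{s-1}$ if $d(B)\le\lambda$. Otherwise we use
$$\binom{d(B)}{s-1}=\frac s{d(B)-s+1}\binom{d(B)}s\le\frac{s^2}{d(B)}\binom{d(B)}s\le\frac{s^2}\lambda\binom{d(B)}s.$$
So there are at most $\lambda^{s-1}n^s+s^2|E(G)|/\lambda\le2s^2|E(G)|/\lambda$ members of the first kind. By symmetry the same holds for the second kind, and thus $|\partial G|\le4s^2|E(G)|/\lambda$. Comparing this with Theorem~\ref{main} gives $\lambda\le2^{O(\sqrt{\log n})}$.
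\end{proof}

\section{Concluding remarks}\label{sec4}

The word ``forest'' is sometimes used more broadly, for any subhypergraph of a tight tree, as in \cite{FJKMV2}. Theorem~\ref{main} covers all subhypergraphs of interval $r$-partite tight trees. But if only the subhypergraph is required to be interval $r$-partite, then even the weak form of Conjecture~\ref{con} is false. To see this, take vertices $u_1<u_2<v_1<v_2<z_{11}<z_{12}<z_{21}<z_{22}$ and the four edges $\{u_i,v_j,z_{ij}\}$. Together with $\{u_1,u_2,v_1\}$ and $\{u_1,u_2,v_2\}$ they form a tight tree. Now place a $C_4$-free graph with $\Omega(n^{3/2})$ edges between the first two thirds of $[n]$, and extend each edge by every vertex of the last third. This $3$-graph has $\Omega(n^{5/2})$ edges and avoids the four-edge configuration.

The upper bound of Theorem~\ref{main} also holds for cyclically ordered forests whose vertices can be cut into $r$ arcs, each meeting every edge once: cut the circle open between two of the arcs. For fixed $r$, the constant that our proof gives in front of $\sqrt{\log n}$ is polynomial in the number of vertices of $F$. We have not tried to optimize it.

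The main question we leave open is whether the intervals in Theorem~\ref{matrix} are needed. Does $\Ex(n,P)\le n^{2-1/s+o(1)}$ hold for every matrix whose graph has treewidth at most $s$? Our method gives each vertex of a bag a grid of its own, whereas an arbitrary ordering seems to require several vertices of a bag to share one. More generally, Alon, Krivelevich and Sudakov \cite{AKS} proved that $s$-degenerate bipartite graphs have Tur\'an number $O(n^{2-1/(4s)})$. We do not know whether all matrices with $s$-degenerate graphs satisfy $\Ex(n,P)=O(n^{2-c})$ for some $c>0$ that depends only on $s$.

\end{document}
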